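\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Db}{\overline{\Delta}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{The tautological ring of the moduli space $M_{2,n}^{irr}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\centerline{\bf Introduction.}
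\vskip 1cm

\subsection{Overview}
Let $f:\Mb_{g,n}\to\Mb_g$ be the map which forgets the markings. For a non-empty open set $U\subset\Mb_g$ which is a union of strata of the stratification by dual graphs, put
$$M_{g,n}^U=f^{-1}(U).$$
The three usual choices of $U$ give the space $M_{g,n}^{rt}$ of curves with rational tails, the space $M_{g,n}^{ct}$ of curves of compact type, and $\Mb_{g,n}$. Tavakol [T1] proved that the tautological ring of $M_{2,n}^{rt}$ is Gorenstein for every $n$. The same statement is now known to be false for $M_{2,n}^{ct}$ and for $\Mb_{2,n}$.

We show that Tavakol's theorem does extend across the boundary of $M_2$, and in exactly one way. Let $M_g^{irr}\subset\Mb_g$ be the locus of irreducible curves and let $M_{g,n}^{irr}$ be its inverse image. The pointed curves in it may have rational tails, and also chains of rational components in place of the nodes.

\begin{thm}\label{main}
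For every $n\geq 0$, the tautological ring $R^*(M_{2,n}^{irr})\subset A^*(M_{2,n}^{irr})$ is Gorenstein with socle in degree $n+2$. It satisfies the Hard Lefschetz theorem and the Hodge--Riemann relations for every ample class of $\Mb_{2,n}$. The image of the whole even cohomology of $\Mb_{2,n}$ in $H^*(M_{2,n}^{irr})$ is Gorenstein as well, with the same socle.
\end{thm}

Neither the open set nor the genus can be increased.

\begin{thm}\label{sharp}
(A) Let $U\subset\Mb_2$ be a non-empty open union of strata. Then $R^*(M_{2,n}^U)$ is Gorenstein for all $n$ if and only if $U=M_2$ or $U=M_2^{irr}$.

(B) For $g\geq 3$ and $n=5g-2$, the ring $R^*(M_{g,n}^{irr})$ is not Gorenstein.
\end{thm}

Tavakol's theorem also implies that $R^*(M_{2,n}^{rt})$ injects into cohomology. This property extends much further, to the complement of a single fiber of $f$. Let $\Delta_{000}\in\Mb_2$ be the point given by two smooth rational curves meeting three times.

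\begin{thm}\label{inj}
Let $U$ be $M_2^{irr}$, $M_2^{ct}$ or $\Mb_2\setminus\Delta_{000}$. For every $n$, the cycle class map is injective on $R^*(M_{2,n}^U)$.
\end{thm}

In the first section we describe the tautological classes which live over the boundary of $M_2$. In the second we compute the cohomology of the symplectic local systems along the divisor of irreducible nodal curves. Its main result, Proposition \ref{key}, is what distinguishes $M_2^{irr}$ from $M_2^{ct}$. Theorem \ref{inj} is proved in the third section, and the negative statements of Theorem \ref{sharp} in the fourth. In the last section we embed $R^*(M_{2,n}^{irr})$ in the cohomology of a family over a complete surface and deduce Theorem \ref{main}.

\subsection{Tautological rings}
We work over $\mathbb{C}$, with moduli stacks and rational coefficients. For a stable graph $\Gamma$ put $\Mb_\Gamma=\prod_v\Mb_{g(v),n(v)}$ and $R(\Gamma)=\bigotimes_v R^*(\Mb_{g(v),n(v)})$. The ring $R^*(\Mb_{g,n})$ is spanned by the push-forwards of monomials in $\psi$ and $\kappa$ classes from the spaces $\Mb_\Gamma$. The pull-back of a tautological class to $\Mb_\Gamma$ comes from $R(\Gamma)$; see [GP, Appendix A]. The tautological ring of an open subset is defined by restriction. We write $D_I$ for the divisor of curves with a rational tail carrying the markings in $I$. A finite-dimensional graded algebra with $R^0=\Q$ is \emph{Gorenstein} if its socle has dimension one, or equivalently if it satisfies Poincar\'e duality.

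We use the following results.
\begin{itemize}
\item[(F1)] [T1] The ring $R^*(M_{2,n}^{rt})$ is Gorenstein, and its socle is detected on a fiber $X[n]$ of $f$. It is generated by the $\psi_i$ and the $D_I$. The relations are generated by pull-backs of relations with at most six markings, together with relations which follow from the disjointness of incompatible divisors $D_I,D_J$ and from the formula for the $\psi$ classes in genus zero.
\item[(F2)] [K], [P1] For $g\leq 1$ the ring $R^*(\Mb_{g,m})$ is spanned by classes of strata and maps isomorphically onto $H^{2*}(\Mb_{g,m})$. For $g=0$ there is no odd cohomology.
\item[(F3)] [CL2] For $g=0$, for $g=1$ and $m\leq 10$, and for $g=2$ and $m\leq 9$, one has $R^*(\Mb_{g,m})=A^*(\Mb_{g,m})\cong H^*(\Mb_{g,m})$. The Chow ring of a product of such spaces is generated by the Chow rings of the factors.
\item[(F4)] [P2], see also [W]. Let $\V_\mu$ be the local system of weight $|\mu|$ on $M_2$ attached to the irreducible representation of $\Sp_4$ with highest weight $\mu$. Then $H^1(M_2,\V_{2,2})=\Q(-3)$, and $H^1(M_2,\V_\mu)=0$ for all other $\mu$.
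\end{itemize}
We also use weights, the decomposition theorem and the relative Hard Lefschetz theorem for Hodge modules [S]. Tate twists are often omitted.

\subsection{Evaluations}\label{ev}
Besides $M_2$, the space $\Mb_2$ has six locally closed strata
$$\Delta_0,\quad \Delta_1,\quad \Delta_{00},\quad \Delta_{01},\quad \Delta_{000},\quad \Delta_{001}.$$
There is one index for each node, equal to $1$ if the node is separating and to $0$ otherwise. Thus $M_2^{irr}=M_2\cup\Delta_0\cup\Delta_{00}$. Put $\lambda=\lambda_1$ and $\delta_1=[\Db_1]$. By [M],
\begin{equation}\tag{1}\label{mum}
A^*(\Mb_2)=\Q[\lambda,\delta_1]/\big(\delta_1(\lambda+\delta_1),\ \lambda^2(5\lambda-\delta_1)\big),\qquad [\Db_0]=10\lambda-2\delta_1 .
\end{equation}

Let $Q$ be the GIT quotient of the space of binary sextics. There is a morphism $\Mb_2\to Q$ which contracts $\Db_1$ to a point and is an isomorphism of coarse spaces elsewhere [H]. The coarse space of $M_2$ is affine, and that of $M_2^{irr}$ is the complement of two points in $Q$.

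Let $B\subset M_2^{irr}$ be the inverse image of a general hyperplane section of $Q$. It is a complete surface. By Bertini's theorem $B$ is smooth and transversal to the strata, and $f^{-1}(B)$ is smooth. Since $B$ misses $\Db_1$, its class is a positive multiple of $\lambda+\delta_1$. Hence $\lambda$ is ample on $B$, and
$$\epsilon(\xi)=\int_{\Mb_{2,n}}\xi\cdot f^*(\lambda+\delta_1)$$
is a well-defined evaluation on $A^{n+2}(M_{2,n}^{irr})$. It gives the duality in Theorem \ref{main}.

\subsection{Gorenstein Conjectures}
Faber [F] conjectured that $R^*(M_g)$ is Gorenstein, and Faber and Pandharipande extended the question to $M_{g,n}^{rt}$, $M_{g,n}^{ct}$ and $\Mb_{g,n}$. For rational tails, Tavakol generalized his theorem to hyperelliptic curves [T2], and Petersen, Tavakol and Yin studied genus three and four by means of twisted coefficients [PTY]. Pixton has recently disproved the conjecture for $M_{25}$ [Pi].

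For larger open sets in genus at least two, the answers known to us are negative once $n$ is large. The conjecture fails for $\Mb_{2,n}$ when $n\geq 20$ [PT], [P2], for $M_{2,n}^{ct}$ when $n\geq 8$ [P2], and for compact type in higher genus [CLS]. Cavalieri and Yang [CY] tested further partial compactifications, defined by classes of the Hodge bundle, and found failures of duality there too. The case $n=0$ of Theorem \ref{main} follows from \eqref{mum}. It also appears in [CL1], where Canning and Larson study the smaller spaces in which the pointed curve itself is irreducible.

A new tautological relation in the cohomology of $\Mb_{2,14}$ was found in [CK+]. By Theorem \ref{inj}, every such relation holds in the Chow ring away from the fiber over $\Delta_{000}$. We make no claim about that fiber, nor do we classify the open sets in genus at least three.

Our proofs take Tavakol's theorem as an input. The study of $f$ through local systems on the base comes from [PT] and [P2]. Bounding relations by the weights of an open stratum is the method of [P1], which goes back to Getzler. The passage from Hard Lefschetz to duality in the last section is classical; see [Kl].

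\section{The tautological groups of the boundary}

Let $\cH^q$ be the local system $R^qf_*\Q$ on $M_2$. By [FM], the ring $H^*(X[n])$ is generated over $H^*(X^n)$ by the classes $D_I$. So $\cH^q$ is a sum of twists of local systems $\V_\mu$ with $|\mu|\equiv q \pmod 2$. By the first fundamental theorem of invariant theory, the $\Sp_4$-invariants of $H^*(X[n])$ are restrictions of tautological classes. Together with (F1) this gives
\begin{equation}\tag{2}\label{fib}
R^k(M_{2,n}^{rt})\xrightarrow{\ \sim\ }H^0(M_2,\cH^{2k}).
\end{equation}
The Leray spectral sequence over $M_2$ degenerates. Its terms $H^p(M_2,\cH^q)$ vanish for $p>3$ because $M_2$ is affine, and for odd $q$ because of the hyperelliptic involution.

\begin{defn}
Let $g\leq 2$, and let $S\subset\Mb_{g,n}$ be a locally closed union of strata whose graphs have no vertex of genus two. We denote by $R_*(S)\subset A_*(S)$ the span of the images of the spaces $R(\Gamma)$, for the graphs $\Gamma$ of the strata of $S$.
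\end{defn}

These groups are preserved by multiplication with tautological classes and by pull-back along forgetful maps.

\begin{prop}\label{bd}
(A) The cycle class map $R_k(S)\to W_{-2k}H^{BM}_{2k}(S)$ is injective. It is bijective if $n\leq 6$, or if no graph of $S$ has two vertices of genus one.

(B) For $S=f^{-1}(\Delta_1)\subset\Mb_{2,n}$, the restriction from $R_*(S)$ to the homology of a fiber of $f$ is injective.
\end{prop}

\begin{proof}
Let $X_0$ be the disjoint union of the spaces $\Mb_\Gamma$ for the strata of the closure $\overline S$, and let $X_0'\subset X_0$ be the part belonging to the strata of $\overline S\setminus S$. By [GP, Appendix A], the fiber product $X_1=X_0\times_{\Mb_{g,n}}X_0$ is again a disjoint union of spaces $\Mb_\Gamma$, and its two projections are gluing maps. Cohomological descent [D] and the long exact sequence for $S\subset\overline S$ give an exact sequence
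\begin{equation}\tag{3}\label{desc}
H_{2k}(X_1)\oplus H_{2k}(X_0')\to H_{2k}(X_0)\to W_{-2k}H^{BM}_{2k}(S)\to 0,
\end{equation}
in which the map from $X_1$ is the difference of the two push-forwards.

By (F2), the even homology of each $\Mb_\Gamma$ here is $R(\Gamma)\oplus O(\Gamma)$, where $O(\Gamma)$ consists of the K\"unneth components of odd degree at two vertices of genus one. The gluing maps in \eqref{desc} never join two such vertices, so they preserve both summands. The relations which \eqref{desc} imposes on the summands $R(\Gamma)$ clearly hold in $A_*(S)$. This proves injectivity. Under either of the additional hypotheses all $O(\Gamma)$ vanish, by (F3) in the first case. This proves (A).

For (B), restrict $X_0$ and $X_1$ to $\Delta_1$. They become smooth and proper over $\Delta_1$, with components of the form
$$M_{1,a}^{ct}\times M_{1,b}^{ct}\times\textstyle\prod\Mb_{0,c}.$$
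The even cohomology of $M_{1,a}^{ct}$ equals the space of monodromy invariants of a fiber over $M_{1,1}$, because local systems of odd weight in this family have no cohomology. In particular it is pure, and by (A) it equals $R^*(M_{1,a}^{ct})$. So the tautological classes of each component restrict isomorphically to the invariant homology of its fiber.

Now write \eqref{desc} for the fiber of $S$ and take monodromy invariants. This is exact by semisimplicity. It shows that every relation among tautological classes on the fiber comes from a tautological class on $X_1$, and therefore holds in $R_*(S)$.
\end{proof}

\begin{prop}\label{exact}
Let $\partial=\Mb_{2,n}\setminus M_{2,n}^{rt}$. The following sequence is exact:
$$R_*(\partial)\to R^*(\Mb_{2,n})\to R^*(M_{2,n}^{rt})\to 0 .$$
\end{prop}

\begin{proof}
For $n\leq 6$ we have $R_*(\partial)=A_*(\partial)$ by (F3), and the claim is excision. In general let $J$ be the image of the first map. It is an ideal, and these ideals are preserved by forgetful pull-backs.

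Modulo $J$, only graphs with rational tails are needed to span the tautological ring. By the comparison formulas for $\psi$ and $\kappa$ classes, their contributions are polynomials in the $\psi_i$, the $D_I$ and the pull-backs of the $\kappa$ classes of $\Mb_2$. In positive degree these pull-backs lie in $J$, by the case $n=0$.

It remains to check the relations of (F1) modulo $J$. Those pulled back from at most six markings lie in $J$ by the first case. The others hold on $\Mb_{2,n}$ itself.
\end{proof}

\section{The description of the local systems along $\Delta_0$}

Put $M_2'=\Mb_2\setminus\Delta_{000}$. Fix $\mu$, let $w=|\mu|$, and let $V$ be the corresponding representation of $\Sp_4$. Denote by $\cV$ the direct image sheaf of $\V_\mu$ on $M_2'$.

The monodromy around $\Delta_1$ is trivial. A curve in $M_2'$ has at most two non-separating nodes. The logarithms $N_1,N_2$ of their monodromies lie in the Lie algebras of the two factors of a subgroup
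$$H=\SL_2\times\SL_2\subset\Sp_4 .$$
So $\V_\mu$ is locally a sum of exterior products of local systems in one variable. Hence $\cV[3]$ is the intersection complex of $\V_\mu$.

\begin{lemma}\label{lef}
For a perverse sheaf $\cP$ on $M_2^{irr}$, the restriction $H^j(M_2^{irr},\cP)\to H^j(B,\cP)$ is injective for $j\leq -1$.
\end{lemma}

\begin{proof}
The map $u:M_2^{irr}\to Q$ is quasi-finite, so $Ru_*\cP$ lies in perverse degrees $\geq 0$. The complement of the hyperplane section is affine. By Artin's theorem, its compactly supported cohomology with coefficients in $Ru_*\cP$ vanishes in negative degrees. Finally $u$ is proper near the hyperplane section, so base change applies there.
\end{proof}

Let $\nu:\Mb_{1,2}\to\Mb_2$ be the gluing map. For $U=M_2^{irr}$ or $U=M_2'$ put $T=\nu^{-1}(U)$. In the first case $T=M_{1,2}\cup F$, where $F$ is the curve of irreducible nodal curves, a quotient of $M_{0,4}$. In the second case $T$ also contains the curve $O=\nu^{-1}(\Db_1)\cong\Mb_{1,1}$. In both cases $C=\nu^{-1}(B)$ is a smooth complete curve in $T$. It misses $O$, and $\lambda$ has positive degree on it.

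Let $\mathbb{W}$ be the standard local system of rank two on $M_{1,1}$ and on $M_{1,2}$. We write $\cS_k$ for the direct image sheaf of $\Sym^k\mathbb{W}$ on $T$.

\begin{lemma}\label{one}
Let $j\geq 2$ and let $j+k$ be even. For $U=M_2^{irr}$, the group $W_{j+k}H^j(T,\cS_k)$ vanishes unless $(j,k)=(2,0)$, and in that case it is spanned by $\lambda$. For $U=M_2'$ and $j=2$, it vanishes unless $k=0$, and in that case it is spanned by $\lambda$ and $[O]$.
\end{lemma}

\begin{proof}
The fibers of $M_{1,2}\to M_{1,1}$ are once-punctured elliptic curves. Hence $H^j(M_{1,2},\cS_k)$ vanishes for $j>2$. For $j=2$ it is $H^1(M_{1,1},\Sym^k\mathbb{W}\otimes\mathbb{W})$, which vanishes for even $k$. So all classes in question are supported on the boundary.

The cohomology with supports in $F$ is $H^{j-2}(F,L)(-1)$, where $L$ is the cokernel of the logarithm of monodromy and has weight $2k$. Its weights are at least $j+2k$, so it contributes only for $k=0$. The pure cohomology of $M_{0,4}$ lies in degree zero, which leaves the class $[F]=12\lambda$. In degree two the curve $O$ contributes $H^0(\Mb_{1,1},\cS_k)$, which vanishes for $k>0$.
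\end{proof}

The main result of this section is the following.

\begin{prop}\label{key}
Let $w$ be even, let $U$ be $M_2^{irr}$ or $M_2'$, and put $Z_0=U\cap\Db_0$. Then the map
$$W_{w+4}H^4_{Z_0}(U,\cV)\to H^4(U,\cV)$$
is injective. For $U=M_2^{irr}$ its source has dimension at most $\dim V^{\Sp_4}$.
\end{prop}

\begin{proof}
The source is dual to $E=\gr^W_{w+2}H^2_c(Z_0,\cV)$, and we must show that every element of $E$ is the restriction of a class in $\gr^W_{w+2}H^2_c(U,\cV)$.

There are two evident kinds of such classes. A vector $v\in V^{\Sp_4}$ gives the class $v[B]$. If $U=M_2'$, a vector $v'\in V^H$ which is fixed by the exchange of the two factors of $H$ gives a section of $\cV$ near the complete divisor $\Db_1$, and so a class $v'[\Db_1]$. We show that the restrictions of these classes span $E$. This proves both assertions.

\emph{Step 1: the weight filtration.}
Let $\cK=\nu^*\cV$. Its stalk on $M_{1,2}$ is $\ker N_1$, and its stalk on the closure of $F$ is $\ker N_1\cap\ker N_2$. Grade $V$ and $\mathfrak{g}=\mathfrak{sp}_4$ by the torus of the first factor of $H$, so that $N_1$ has degree $-2$. Then $\ker N_1$ lies in degrees $\leq 0$, and this grading splits its weight filtration.

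The grading commutes with $N_2$, so taking the kernel of $N_2$ is exact on this filtration. Hence $\cK$ has a filtration whose quotients $\cG_0,\cG_1,\dots$ are direct images of pure local systems of weights $w,w-1,\dots$. The limit of $H^1$ along $\Delta_0$ has graded pieces $\Q$, $\mathbb{W}$, $\Q(-1)$, so every $\cG_r$ is a sum of twists of sheaves $\cS_k$. The top quotient $\cG_0$ corresponds to the invariants of the first factor of $H$. Only even $k$ occur in it, and
$$H^0(T,\cG_0)=V^H .$$

\emph{Step 2: reduction to $\cG_0$.}
The map $\cV|_{Z_0}\to\nu_*\cK$ is injective, and its cokernel has weights $\leq w$. So $H^1_c$ of the cokernel has weights $\leq w+1$. The kernel of $\cK\to\cG_0$ has weights $\leq w-1$, so its $H^2_c$ also has weights $\leq w+1$. We obtain injections
$$E\hookrightarrow\gr^W_{w+2}H^2_c(T,\cK)\hookrightarrow\gr^W_{w+2}H^2_c(T,\cG_0).$$
We have $C\cdot\lambda\neq 0$, $C\cdot O=0$ and $O\cdot O\neq 0$. By Lemma \ref{one} and duality, the image of an element $\gamma\in E$ therefore has the form
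$$v[C]+v'[O],\qquad v,v'\in V^H .$$
The second term is absent when $U=M_2^{irr}$.

\emph{Step 3: the vector $v$ is fixed by $\Sp_4$.}
Let $d$ denote the connecting maps of the extension of $\cG_0$ by $\cG_1$ which is a quotient of $\cK$. Since $\gamma$ gives a class with coefficients in $\cK$, we have
$$d(v)\cup[C]+d(v')\cup[O]=0\qquad\text{in }\gr^W_{w+2}H^3_c(T,\cG_1).$$
Near $O$ the monodromy lies in $H$, so $v'$ lifts to a section of $\cK$ there, and the second term is zero. Pairing with $W_wH^1(T,\cG_1)$, we find that $d(v)\in W_wH^1(T,\cG_1)$ lies in the kernel of the form
$$(x,y)\mapsto\int_Cx\cup y,$$
which is defined by a polarization of $\cG_1$.

This form is non-degenerate. Indeed, removing $O$ is injective on $H^1$, and then restriction to $C$ is injective by Lemma \ref{lef} applied to $\nu_*\cG_1[2]$. The image is a Hodge substructure of the polarized Hodge structure $H^1(C,\cG_1)$, and a polarization remains non-degenerate on a substructure. Hence $d(v)=0$.

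So $v$ lifts to a section of the extension. The monodromy group along $M_{1,2}$ is the stabilizer of the vanishing cycle in $\Sp_4(\mathbb{Z})$. The Lie algebra of its Zariski closure contains $\mathfrak{g}_{-1}$, so the existence of the lift gives $\mathfrak{g}_{-1}v=0$. The space $\mathfrak{g}_{-1}$ and the Lie algebra of $H$ generate $\mathfrak{g}$. Thus $v\in V^{\Sp_4}$. After subtracting $v[B]$ from $\gamma$ we may assume that $v=0$. This settles the case $U=M_2^{irr}$.

\emph{Step 4: the vector $v'$ is fixed by the exchange.}
Let $\widetilde F\subset\Mb_{0,4}$ be the inverse image of $M_2'$ under the map which glues the four points in pairs. This map factors through $T$. The pull-back of $\cV$ to $\widetilde F$ has the constant quotient $V^H$ in top weight. The image of $\gamma$ in $H^2_c(\widetilde F,V^H)=V^H$ is a non-zero multiple of $v'$, because $O$ meets the image of $\widetilde F$ in one point.

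The involution of $\widetilde F$ which exchanges the two pairs commutes with the map to $Z_0$, so it fixes this image. It acts on $V^H$ by the exchange of the factors of $H$. Hence $v'$ is fixed, and $\gamma$ is the restriction of $v'[\Db_1]$.
\end{proof}

\section{The cycle class map}

Let $U$ be one of the three open sets of Theorem \ref{inj}. Put $Y=M_{2,n}^U$, $Z=U\setminus M_2$ and $S=f^{-1}(Z)$, and let $i:S\to Y$ be the inclusion. We identify the Borel--Moore homology of $S$ with the cohomology of $Y$ with supports in $S$. There is an exact sequence
$$H^{2k-1}(M_{2,n}^{rt})\xrightarrow{\ \res\ }H^{2k}_S(Y)\to H^{2k}(Y).$$
The Leray spectral sequence gives a second exact sequence
$$0\to H^3(M_2,\cH^{2k-4})\to H^{2k-1}(M_{2,n}^{rt})\xrightarrow{\ \rho\ }H^1(M_2,\cH^{2k-2})\to 0 .$$

\begin{defn}
A class $x\in H^{2k-1}(M_{2,n}^{rt})$ is \emph{realized} if $\res(x)$ is the class of some $\beta\in R_*(S)$ with $i_*\beta=0$ in $A^*(Y)$.
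\end{defn}

The realized classes form a vector space. They are preserved by forgetful pull-backs and by multiplication with tautological classes.

\begin{lemma}\label{real}
Every element of $H^1(M_2,\cH^{2k-2})$ is the image under $\rho$ of a realized class.
\end{lemma}

\begin{proof}
First let $n=4$. By (F3) and Proposition \ref{bd}(A), all cohomology of $\Mb_{2,4}$ and all pure homology of $\Mb_{2,4}\setminus Y$ is algebraic, and the cycle class map of $\Mb_{2,4}$ is injective. By excision, $A^*(Y)$ injects into cohomology. By (F4), an element of $H^1(M_2,\cH^{2k-2})$ lifts to a class $x$ in $W_{2k}$. Its residue is pure, so it is the class of some $\beta\in R_*(S)$ by Proposition \ref{bd}(A). Then $i_*\beta$ is homologically trivial, hence zero. Thus $x$ is realized.

For general $n$, (F4) gives
$$H^1(M_2,\cH^*)=H^1(M_2,\V_{2,2})\otimes\mathrm{Hom}_{\Sp_4}\big(V_{2,2},H^*(X[n])\big).$$
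By invariant theory, every equivariant map from $V_{2,2}$ to a tensor power of $H^1(X)$ is a sum of maps into four of the factors, tensored with copies of the symplectic form in the others. Hence every element of the Hom space is a sum of pull-backs from $X[4]$ multiplied by invariant classes. The invariant classes are tautological by \eqref{fib}. The map $\rho$ is compatible with both operations, so the lemma follows from the case $n=4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inj}]
Let $\alpha\in R^k(Y)$ be homologically trivial. By \eqref{fib} it vanishes on $M_{2,n}^{rt}$. By Proposition \ref{exact} it equals $i_*\beta$ for some $\beta\in R_*(S)$. The class of $\beta$ is then $\res(x)$ for some $x$. By Lemma \ref{real} we can change $\beta$, without changing $\alpha$, so that
$$x\in H^3(M_2,\cH^{2k-4}).$$
By Proposition \ref{bd}(A) it suffices to show that $\res(x)=0$.

Suppose that $\Delta_1\subset U$, and take a small disc transversal to $\Delta_1$. The class $x$ lies in the third step of the Leray filtration, so it vanishes over the punctured disc. Hence $\beta$ restricts to zero in the homology of the central fiber. By Proposition \ref{bd}(B), it vanishes over $\Delta_1$. In all cases, therefore, $\res(x)$ vanishes over the complement of $Z_0=U\cap\Db_0$. For $U=M_2^{ct}$ this finishes the proof.

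In the other two cases, let $\cV$ now denote the direct image of $\cH^{2k-4}$ on $U$. By the decomposition theorem, $\cV[4-2k]$ is a direct summand of $Rf_*\Q$. The class $\res(x)$ is algebraic and lies in this summand, so it lies in $W_{2k}H^4_Z(U,\cV)$. By the previous paragraph and strictness, it comes from an element of $W_{2k}H^4_{Z_0}(U,\cV)$. That element maps to zero in $H^4(U,\cV)$, because $\res(x)$ does. So it is zero by Proposition \ref{key}.
\end{proof}

\section{The tautological rings of the other open sets}

The following lemma detects a failure of duality on a single stratum. Let $U\subset\Mb_g$ be an open union of strata, and let $\Gamma$ be the graph of a stratum of $U$ with $e\geq 1$ edges. Let $W\subset\Mb_\Gamma$ be the inverse image of $U$, and let $p:W_m\to W$ be obtained by adding $m$ markings at one vertex. Let $\sigma:W\to M_{g,1}^U$ be the map which inserts at the first node a rational component carrying the marking. A class on $W_m$ is called tautological if it comes from the tensor product of the tautological rings of the vertices.

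\begin{lemma}\label{bridge}
Suppose that there is a non-zero tautological class $\eta\in A^*(W_m)$ such that $\sigma_*p_*(\eta y)=0$ for all tautological classes $y$. Then $R^*(M_{g,n}^U)$ is not Gorenstein for $n=m+5e$.
\end{lemma}

\begin{proof}
Insert in each edge of $\Gamma$ a rational vertex with five markings. This gives a graph $\widetilde\Gamma$ and a gluing map
$$\iota:W_m\times(\Mb_{0,7})^e\to M_{g,n}^U .$$
Let $\psi_+,\psi_-$ be the cotangent classes at the two nodes on a factor $\Mb_{0,7}$. Put $\gamma=\eta\prod\psi_+$, with one factor for each edge, and $\alpha=\iota_*\gamma$.

We claim that $\alpha\neq 0$. On a curve in the image of $\iota$, each inserted subcurve is determined by its five markings. So the fiber product of $\iota$ with itself consists of one copy of the source for each automorphism $\tau$ of $\widetilde\Gamma$. Hence $\iota^*\alpha$ is the product of $\sum_\tau\tau^*\gamma$ and the Euler class of the normal bundle.

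Multiply by $\prod(3\psi_--2\psi_+)$ and integrate over $(\Mb_{0,7})^e$. For degree reasons, only the term $\prod\psi_+\psi_-$ of the Euler class contributes. On $\Mb_{0,7}$ we have $\int\psi_+^3\psi_-=4$ and $\int\psi_+^2\psi_-^2=6$, so
$$\int\psi_+\cdot\psi_+\psi_-(3\psi_--2\psi_+)=10,\qquad \int\psi_-\cdot\psi_+\psi_-(3\psi_--2\psi_+)=0 .$$
Every $\tau\neq 1$ exchanges $\psi_+$ and $\psi_-$ on some factor. The result is therefore $10^e\eta$, which proves the claim.

Let $\pi:M_{g,n}^U\to M_{g,1}^U$ keep one marking of the first inserted vertex. Then $\pi\iota$ factors through $\sigma p$. By hypothesis, $\pi_*$ vanishes on the ideal generated by $\alpha$.

On the other hand, $\pi$ has a section $s$, which attaches a fixed maximally degenerate rational tail carrying all the markings. The subspace $s_*R^*(M_{g,1}^U)$ is a non-zero ideal on which $\pi_*$ is injective. So we have two non-zero ideals with zero intersection. This cannot happen in a Gorenstein algebra, where every non-zero ideal contains the socle.
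\end{proof}

\begin{proof}[Proof of the negative statements of Theorem \ref{sharp}]
Let $U\subset\Mb_2$ be different from $M_2$ and $M_2^{irr}$. If $U$ does not contain $\Delta_1$, there are two possibilities.
\begin{itemize}
\item $U=M_2\cup\Delta_0$. Apply Lemma \ref{bridge} to $\Delta_0$ with $m=1$. Then $W=M_{1,2}$, and $W_1$ is the universal curve with its sections $q_1,q_2$. The class $\eta=[q_2]-[q_1]$ is non-zero, since it is not torsion on a very general fiber. It has degree zero on the fibers and $R^*(M_{1,2})=\Q$, so $p_*(\eta y)=0$.
\item $U=M_2^{irr}\cup\Delta_{000}$. Apply Lemma \ref{bridge} to $\Delta_{000}$ with $m=0$ and $\eta=1$. The point $\sigma(W)$ lies on the rational curve in $\Mb_{2,1}$ obtained by marking a node of the curves in $\Db_{00}$. That curve has a point over $\Delta_{001}$, which is not in $U$. Hence $\sigma_*(1)=0$.
\end{itemize}
Now let $U$ contain $\Delta_1$. The cases $U=M_2^{ct}$ and $U=\Mb_2$ are treated in [P2] and [PT]. Every other such $U$ contains $\Delta_0$ and falls under one of the following cases.
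\begin{itemize}
\item $U$ does not contain $\Delta_{01}$. The class $\lambda\delta_1=-\delta_1^2$ is a multiple of $[\Db_{01}]$, so $\delta_1$ lies in the socle of $R^*(U)$. Since $R^1(U)$ has dimension two, the ring is not Gorenstein.
\item $U$ contains $\Delta_{01}$ and $\Delta_{00}$. Its complement consists of one or two points. By \eqref{mum}, the graded pieces of $R^*(U)$ have dimensions $1,2,2$.
\item $U=\Mb_2\setminus\Db_{00}$. This case is in [CY]. The even Betti numbers of $\Mb_{2,1}$ are $1,3,5,3,1$ by [G], and the complement of $M_{2,1}^U$ is an irreducible surface. By (F3) and excision, $R^1$ has dimension $3$, $R^2$ has dimension $4$ and $R^4=0$. This is incompatible with duality.
\end{itemize}

For (B), take the graph with one vertex of genus one and $g-1$ loops, and take $m=3$. Then $W\subset\Mb_{1,2g-2}$ is the locus of irreducible pointed curves. By (F2) and Proposition \ref{bd}(A), the ring $R^*(W)$ vanishes above degree one and injects into cohomology.

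The universal curve over $W$ has at least four sections $q_1,\dots,q_4$. Let $\xi_i$ be the pull-back of $[q_{i+1}]-[q_1]$ by the $i$-th new marking, and put $\eta=\xi_1\xi_2\xi_3$. Each $\xi_i$ vanishes in the cohomology of every fiber of $p$, because the curves in $W$ are irreducible. So $\eta y$ lies in the third step of the Leray filtration, and $p_*(\eta y)$ has no component in $H^0(W)$ or $H^2(W)$. Hence $p_*(\eta y)=0$.

To see that $\eta\neq 0$, fix a smooth curve $E$ and the point $q_1$, and let the other $q_i$ vary in an open subset of $E^{2g-3}$. The K\"unneth component of $\eta$ along $H^{0,3}(E^3)$ is a non-zero multiple of $dq_2\wedge dq_3\wedge dq_4$. A non-zero holomorphic form on a smooth projective variety has non-zero class on every dense Zariski open subset. So Lemma \ref{bridge} applies, with $n=3+5(g-1)$.
\end{proof}

\section{The tautological ring $R^*(M_{2,n}^{irr})$}

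From now on $U=M_2^{irr}$, $Y=M_{2,n}^{irr}$ and $Y_B=f^{-1}(B)$. Put $P^k=W_{2k}H^{2k}(Y)$. This is the image of $H^{2k}(\Mb_{2,n})$. By Theorem \ref{inj}, $R^*(Y)$ is a subalgebra of $P^*$. The decomposition theorem gives
$$Rf_*\Q[n+3]\cong\bigoplus_i\cP_i[-i],$$
where $\cP_i$ is pure of weight $n+3+i$, and $\cP_{-i}\cong\cP_i(i)$.

\begin{defn}
For a pure Hodge module $\cP$ of weight $a$ on $U$, put $E^j(\cP)=W_{a+j}H^j(U,\cP)$ if $a+j$ is even, and $E^j(\cP)=0$ if $a+j$ is odd.
\end{defn}

With this notation,
\begin{equation}\tag{4}\label{sum}
P^k\cong\bigoplus_{i+j=2k-n-3}E^j(\cP_i).
\end{equation}

\begin{lemma}\label{surj}
For all $i$ and all $r\geq 0$, the map $\lambda^r:E^{-1-r}(\cP_i)\to E^{-1+r}(\cP_i)$ is surjective.
\end{lemma}

\begin{proof}
We first describe the simple summands of $\cP_i$. After base change to $M_{1,2}\to\Delta_0$, the space $Y$ is stratified by products of a space $M_{1,2+m}$ with spaces $M_{0,c}$. Over $M_{1,2}$, the space $M_{1,2+m}$ is the complement of an arrangement in the $m$-th power of the elliptic curve, and all non-empty intersections of this arrangement are again powers of the curve. So the sheaves $R^qf_*\Q$ pull back to local systems on $M_{1,2}$ whose composition factors are twists of the $\Sym^k\mathbb{W}$. In the same way, their restrictions to $\Delta_{00}$ are local systems of mixed Tate type. Hence a simple summand $\cP$ is of one of three kinds, and it suffices to treat each kind.

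\begin{itemize}
\item $\cP$ is a twist of $\cV[3]$ for some $\mu$. If $|\mu|$ is odd, it has no cohomology, by the hyperelliptic involution. If $|\mu|$ is even, the only possible targets with $r>0$ lie in $H^4(U,\cV)$ and $H^6(U,\cV)$. The second group is dual to $H^0_c(U,\cV)=0$. Since $H^4(M_2,\V_\mu)=0$, Proposition \ref{key} shows that the pure part of the first group vanishes for $\mu\neq 0$ and has dimension at most one for $\mu=0$. In the latter case it is spanned by $\lambda^2$, which is non-zero on $B$.
\item $\cP$ is a direct summand of a twist of $\nu_*\cS_k[2]$. The claim is then Lemma \ref{one}.
\item $\cP=L[1]$, where $L$ is a local system of even weight on the affine curve $\Delta_{00}$. Then $E^j(\cP)=0$ for $j\neq -1$.\qedhere
\end{itemize}
\end{proof}

\begin{prop}\label{sym}
The restriction $P^*\to H^{2*}(Y_B)$ is injective. For every $k$ we have
$$\dim P^k=\dim P^{n+2-k},\qquad \dim R^k(Y)=\dim R^{n+2-k}(Y).$$
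\end{prop}

\begin{proof}
By transversality, $\cP_i|_B[-1]$ is a pure Hodge module on $B$. Since $\lambda$ is ample on $B$, the Hard Lefschetz theorem shows that
$$\lambda^r:H^{-1-r}(B,\cP_i)\to H^{-1+r}(B,\cP_i)$$
is bijective. By Lemma \ref{lef}, $E^{-1-r}(\cP_i)$ injects into the source. Together with Lemma \ref{surj}, this shows that the map in that lemma is bijective and that $E^{-1+r}(\cP_i)$ injects into the target. The first assertion follows by proper base change.

The dimension of $E^j(\cP_i)$ is now invariant under $(i,j)\mapsto(-i,-2-j)$. By \eqref{sum}, this gives the first equality.

By Proposition \ref{bd}(A), every class in $P^k$ which vanishes on $M_{2,n}^{rt}$ is tautological. Moreover $P^k$ maps onto $W_{2k}H^{2k}(M_{2,n}^{rt})$. Using \eqref{fib} and the Leray spectral sequence, we get
$$P^k/R^k(Y)\cong W_{2k}H^{2k}(M_{2,n}^{rt})/R^k(M_{2,n}^{rt})\cong W_{2k}H^2(M_2,\cH^{2k-2}).$$
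By the Hard Lefschetz theorem for $X[n]$, the local systems $\cH^{2k-2}$ and $\cH^{2n-2k+2}$ agree up to a twist. So the dimension of this quotient is also invariant under $k\mapsto n+2-k$. The second equality follows.
\end{proof}

\begin{rem}
For $n\geq 20$ the inclusion $R^*(Y)\subset P^*$ is strict, because of the non-tautological bielliptic class on $M_{2,20}$ found in [GP]. The last assertion of Theorem \ref{main} is thus a duality which includes non-tautological classes.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $D^*$ be either $R^*(Y)$ or $P^*$. By Proposition \ref{sym}, it is a subalgebra and a Hodge substructure of the even cohomology of $Y_B$. The stack $Y_B$ is smooth and proper of dimension $d=n+2$, with projective coarse space.

Let $\ell$ be an ample class of $\Mb_{2,n}$. It is tautological, like every divisor class, so it defines an element of $D^1$. For $2k\leq d$, the map $\ell^{d-2k}:D^k\to D^{d-k}$ is injective by the Hard Lefschetz theorem for $Y_B$. It is bijective because the two dimensions agree. Consequently $D^k$ has a Lefschetz decomposition
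$$D^k=\bigoplus_{j\leq k}\ell^{k-j}D^j_{prim},$$
where $D^j_{prim}$ is a Hodge substructure of the primitive cohomology of $Y_B$. The summands are orthogonal for the form
$$(x,y)\mapsto\epsilon(\ell^{d-2k}xy).$$
By the Hodge--Riemann relations on $Y_B$, this form is non-degenerate on each summand. For $D^*=R^*(Y)$ all classes are algebraic, so the form is definite of sign $(-1)^j$ on the $j$-th summand.

Hence the pairing $D^k\times D^{d-k}\to D^d\cong\Q$ is perfect, and $D^*$ vanishes above degree $d$. This proves Theorem \ref{main}. Together with (F1) and the previous section, it also completes the proof of Theorem \ref{sharp}.
\end{proof}

\end{document}
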